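# Random permutations in block coordinate descent: no loss with a proximal term, a factor √N without it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does block coordinate descent keep the complexity of independent sampling when its $N$ blocks are visited in a fresh random order in every epoch? For smooth convex objectives, the answer depends on the block update. For the coordinate-proximal steps of Chorobura and Necoara, and for gradient steps, it is yes, up to a factor independent of $N$. For exact block minimization it is no: the worst-case loss is $\Theta(\sqrt N)$. As a consequence, the entropy contraction known for the random-scan Gibbs sampler fails for the random-permutation scan.

## 1. Problem and results

Let $E=E_1\oplus\dots\oplus E_N$, $N\ge2$, be an orthogonal sum of finite-dimensional Euclidean spaces. Write $v_i$ and $\nabla_iF$ for components in $E_i$. Let $F:E\to\mathbb R$ be convex and differentiable and attain its minimum $F^*$. We rescale the block norms so that the block smoothness constants are at most $1$:

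$$F(y+v)\le F(y)+\langle\nabla F(y),v\rangle+\tfrac12\|v\|^2\qquad(v\in E_i).\tag{S}$$

A strong convexity modulus $\mu\in(0,1]$ always refers to this norm.

An *epoch* consists of $N$ block updates. Under **random permutation (RP)**, each epoch visits the blocks in a fresh uniformly random order. We write $X_T$ for the iterate after $T$ epochs and $\Delta_T=F(X_T)-F^*$, and we assume $\Delta_0>0$.

### Previous results

- With independent uniform sampling, $\mathbb E\Delta_T\le e^{-\mu T}\Delta_0$ (Nesterov [2]). The proof covers both gradient steps and exact minimization.
- Bounds for cyclic orders [3] also apply to RP, but lose powers of $N$ in the worst case. A cyclic order can really be slower by a factor of order $N^2$ (Sun and Ye [4]).
- For quadratics, Oswald and Zhou [5] gave an RP bound that depends on the largest Hessian eigenvalue. Sun, Luo and Ye [6] proved that the *expected iterate* needs $O((N/\mu)\log(1/\eta))$ epochs to reach accuracy $\eta$. They noted that the best RP bound for general convex functions was the cyclic one.
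- Rates matching independent sampling were proved for structured Hessians by Lee and Wright [7] and by Kim, Lee and Yun [8].

There is also a December 2026 preprint, *Tight Complexity of Randomly Permuted Coordinate Descent* [9]. Its text was not available to me, so I cannot compare statements. It may well contain the rates in Theorem 1(c) for gradient steps or quadratics, and I claim no priority for those cases. The slowdown in Theorem 2 cannot occur in either case.

### Regular steps

Chorobura and Necoara [1] handle a nonseparable term by taking its proximal map *along the chosen block*. The decrease then controls the step length, and the step length controls the partial gradient. No global Lipschitz constant is needed for that term. They analyze independent and cyclic sampling. We carry their mechanism over to RP.

Call an update rule $y\mapsto y+d_i(y)$, with $d_i(y)\in E_i$, **$\theta$-regular**, where $0<\theta\le1$, if

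$$F(y)-F(y+d_i(y))\ge\theta\max\{\|d_i(y)\|^2,\|\nabla_iF(y)\|^2\}\quad\text{whenever }F(y)\le F(X_0).\tag{R}$$

Section 2.1 verifies two examples.

- The gradient step $d_i=-\nabla_iF$ has $\theta=1/2$.
- Let $F=f+\psi$, with both terms convex and differentiable, and let $f$ be block smooth with constant at most $H>0$. The step of [1],
$$d_i(y)=\arg\min_{d\in E_i}\ \langle\nabla f(y),d\rangle+\tfrac H2\|d\|^2+\psi(y+d),\tag{1}$$
has $\theta=\frac12\min\{H,1/(1+H)\}$. The case $f=0$, $H=1$ is block minimization with a proximal term, and has $\theta=1/4$.

Define the progress of a full proximal-point step by
$$\Gamma(x)=\max_u\{F(x)-F(u)-2\|u-x\|^2\}.$$

**Theorem 1 (regular steps).** Assume (R), and assume (S) only when $y$ and $y+v$ both lie in $\{F\le F^*+4\Delta_0\}$. Let $F(x)\le F(X_0)$.

**(a)** One RP epoch from $x$ decreases $F$ by at least $\theta\,\Gamma(x)/7$ in expectation.

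**(b)** No permutation decreases $F$ by more than $8\Gamma(x)/\theta$. An independently sampled epoch decreases it by at most $32\Gamma(x)/\theta$ in expectation.

**(c)** With $R=\sup\{\operatorname{dist}(y,\arg\min F):F(y)\le F(X_0)\}$, RP satisfies
$$\mathbb E\Delta_T\le\frac{14(4R^2+\Delta_0)}{\theta T}.$$
If $F$ is $\mu$-strongly convex, then $\mathbb E\Delta_T\le(1-\theta\mu/35)^T\Delta_0$.

Thus, at every point, a random order achieves a fixed fraction of the progress of the best order.

**Theorem 2 (exact minimization).** Suppose that every update minimizes $F$ exactly over the chosen block, and that the order is RP.

**(a)** If $F$ is $\mu$-strongly convex and satisfies (S) globally, then
$$\mathbb E\Delta_T\le\Big(1-\frac{\mu}{22\sqrt N}\Big)^T\Delta_0.$$

**(b)** There are absolute constants $N_0,C$ with the following property. For all $N\ge N_0$, $0<\mu\le N^{-17}$ and $T\ge1$, there are blocks $E_i$, a function $F$ as in (a), and a point $X_0$ such that
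$$\mathbb E\Delta_T\ge\exp(-C\mu T/\sqrt N)\,\Delta_0.$$

In this range of parameters, exact RP minimization needs $\Theta((\sqrt N/\mu)\log(1/\eta))$ epochs in the worst case to reach relative accuracy $\eta\le1/2$. Sampling with replacement removes the factor $\sqrt N$, and so does adding the proximal term.

**What is new.** To my knowledge, Theorem 2 is the first unbounded separation showing that random permutations can be slower than independent sampling in smooth convex block coordinate descent, and its order is tight. Theorem 1 goes beyond [3–8] by giving dimension-free, pointwise bounds for general convex functions, including nonseparable proximal steps and locally Lipschitz gradients.

## 2. Proof of Theorem 1

In the middle of an epoch, the expected decrease controls the gradient only on the unvisited blocks. We therefore compare the iterate with a moving point that agrees with it on all visited blocks. This point is a martingale, which keeps its objective value under control.

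### 2.1 Preliminaries

Put $\ell=F^*+4\Delta_0$. If $F(y)<\ell$, then for **every** $v\in E_i$,
$$\min\{F(y+v),\ell\}\le F(y)+\langle\nabla F(y),v\rangle+\tfrac12\|v\|^2.\tag2$$
If $F(y+v)\le\ell$, this is (S). Otherwise, choose $s\in(0,1)$ with $F(y+sv)=\ell$. The right side of (2), evaluated at $tv$, is convex in $t$. It is below $\ell$ at $t=0$ and at least $\ell$ at $t=s$, so it is at least $\ell$ at $t=1$.

Taking $v=-\nabla_iF(y)$ in (2) shows that the gradient step is $\frac12$-regular, and that
$$\|\nabla_iF(y)\|^2\le2(F(y)-F^*)\qquad\text{if }F(y)<\ell.\tag3$$

For the step (1), let $Q(d)$ be the minimized expression plus $f(y)$. Then $Q$ is $H$-strongly convex, $Q(0)=F(y)$, and
$$F(y+d)\le Q(d)\le F(y+d)+\tfrac H2\|d\|^2.$$
The decrease of $F$ is therefore at least $Q(0)-\min Q\ge\frac H2\|d_i(y)\|^2$. Testing $d=-\nabla_iF(y)/(1+H)$ and using (2) also gives $Q(0)-\min Q\ge\|\nabla_iF(y)\|^2/(2+2H)$. This proves the stated value of $\theta$.

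### 2.2 Proof of (a)

Let $x_0=x,x_1,\dots,x_N$ be the iterates of the epoch. Let $U_k$ be the set of blocks unvisited at time $k$, and $m_k=N-k$. Put
$$\delta_k=\theta^{-1}\mathbb E[F(x_k)-F(x_{k+1})],\qquad\varepsilon=\sum_{k<N}\delta_k,$$
$$d^k=\sum_{j\in U_k}d_j(x_k),\qquad g^k=\sum_{j\in U_k}\nabla_jF(x_k).$$
The next block is uniform in $U_k$, so (R) gives
$$\mathbb E\|d^k\|^2\le m_k\delta_k,\qquad\mathbb E\|g^k\|^2\le m_k\delta_k.\tag4$$

**The comparison point.** Fix $u\in E$. Set $u_0=u$, $r=\|x-u\|$ and $w^k=x_k-u_k$. If $m=m_k\ge2$ and block $i$ is drawn next, define
$$c^k=\frac m{m-1}(w^k+d^k),\qquad u_{k+1}=u_k-\frac{c^k}m+c^k_i.$$
By induction, $w^k$ is supported on $U_k$. Indeed, substitution gives
$$w^{k+1}_i=0,\qquad w_j^{k+1}=\frac{mw^k_j+d^k_j}{m-1}\quad(j\ne i).$$
Averaging over $i$, we get
$$(m-1)\,\mathbb E\|w^{k+1}\|^2=m\,\mathbb E\|w^k+d^k/m\|^2.$$
Let $W_k=(m_k\mathbb E\|w^k\|^2/N)^{1/2}$. Minkowski's inequality and (4) give $W_{k+1}\le W_k+\sqrt{\delta_k/N}$. Since $W_0=r$, Cauchy–Schwarz yields
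$$W_k\le B:=r+\sqrt{\varepsilon/2}\qquad(k\le N/2).\tag5$$

**Its objective value.** Let $\widehat F=\min\{F,F(x)\}$. We claim that
$$\mathbb E[\widehat F(u_{k+1})\mid\text{past}]\le\widehat F(u_k)+\frac{\|c^k\|^2}{2m}.\tag6$$
This is trivial if $F(u_k)\ge F(x)$. Otherwise, put $y=u_k-c^k/m$.

If $F(y)<\ell$, apply (2) with $v=c_i^k$ and average over $i\in U_k$. By convexity, the left side of (6) is at most
$$F(y)+\langle\nabla F(y),u_k-y\rangle+\frac{\|c^k\|^2}{2m}\le F(u_k)+\frac{\|c^k\|^2}{2m}.$$

If $F(y)\ge\ell$, parametrize the segment from $u_k$ to $y$ by $[0,1]$. On some subinterval, $\sqrt{F-F^*}$ rises from $\sqrt{\Delta_0}$ to $2\sqrt{\Delta_0}$. By (3), its derivative there is at most
$$\frac{1}{\sqrt2\,m}\sum_{j\in U_k}\|c_j^k\|\le\frac{\|c^k\|}{\sqrt{2m}}.$$
Hence $\|c^k\|^2/(2m)\ge\Delta_0$. The values of $\widehat F$ lie in an interval of length at most $\Delta_0$, so (6) holds in this case too.

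**Conclusion.** Fix a deterministic $k<\lceil N/2\rceil$ with $\delta_k\le2\varepsilon/N$. For $t<k$ we have $m_t-1\ge(N+1)/2$, and hence also $m_t-1\ge2$. By (4) and (5),
$$\frac{\mathbb E\|c^t\|^2}{2m_t}\le\frac{NB^2+m_t^2\delta_t}{(m_t-1)^2}\le\frac{NB^2}{(m_t-1)^2}+\frac94\delta_t.$$
Since $j^{-2}\le\int_{j-1/2}^{j+1/2}s^{-2}ds$, we have $\sum_{t<k}(m_t-1)^{-2}\le\int_{N/2}^Ns^{-2}ds=1/N$. Summing (6) gives
$$\mathbb E\widehat F(u_k)\le F(u)+B^2+\tfrac94\varepsilon.$$

Because $w^k$ is supported on $U_k$, convexity gives $F(x_k)-F(u_k)\le\langle g^k,w^k\rangle$. Also $F(x_k)\le F(x)$. Therefore
$$\mathbb E[F(x_k)-\widehat F(u_k)]\le\mathbb E\big[\|g^k\|\|w^k\|\big]\le\sqrt{N\delta_k}\,W_k\le\sqrt{2\varepsilon}\,B.$$
Finally, $\mathbb EF(x_k)\ge F(x)-\varepsilon$. Combining these three bounds,
$$F(x)-F(u)\le r^2+2\sqrt{2\varepsilon}\,r+\tfrac{19}4\varepsilon\le2r^2+7\varepsilon.$$
Maximizing over $u$ gives $\Gamma(x)\le7\varepsilon$. The expected decrease in the epoch is $\theta\varepsilon$, which proves (a).

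### 2.3 Proof of (b) and (c)

Suppose that a random point $x'$ satisfies $\mathbb E[F(x)-F(x')]=D$ and $\mathbb E\|x'-x\|^2\le\kappa D/\theta$, with $\kappa\ge1$. Test $u=x+\frac\theta{4\kappa}(x'-x)$ in the definition of $\Gamma$. Convexity gives $\Gamma(x)\ge\theta D/(8\kappa)$.

For a fixed permutation the steps are orthogonal, so (R) gives $\kappa=1$.

For independent sampling, split each step $s$ into its conditional mean and a martingale difference. The sum of the differences has second moment at most $D/\theta$. Each conditional mean has squared norm $N^{-1}\mathbb E[\|s\|^2\mid\text{past}]$. By Cauchy–Schwarz, the sum of the means also has second moment at most $D/\theta$. Thus $\kappa=4$ works, and (b) follows.

For (c), let $\Delta=F(x)-F^*$, let $x^*$ be the minimizer nearest to $x$, and test $u=x+\alpha(x^*-x)$.

The choice $\alpha=\Delta/(4R^2+\Delta_0)$ gives $\Gamma(x)\ge\Delta^2/(8R^2+2\Delta_0)$. By (a) and Jensen's inequality, $a_T=\mathbb E\Delta_T$ satisfies $a_{T+1}\le a_T-a_T^2/K$, where $K=14(4R^2+\Delta_0)/\theta$. Hence $a_T\le K/T$.

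Under strong convexity, the choice $\alpha=\mu/(4+\mu)$ gives $\Gamma(x)\ge\alpha\Delta\ge\mu\Delta/5$. Now iterate (a). ∎

## 3. Proof of Theorem 2(a)

Consider an epoch $x_0=x,\dots,x_N$. Put $D_t=F(x_t)-F(x_{t+1})$, $D=\sum_tD_t$, $\varepsilon=\mathbb ED$ and $\Delta=F(x)-F^*$.

Exact minimization gives $\langle\nabla F(x_{t+1}),x_t-x_{t+1}\rangle=0$. So the function $F-\langle\nabla F(x_{t+1}),\cdot\rangle$, which is minimized at $x_{t+1}$, has optimality gap $D_t$ at $x_t$. Strong convexity and (S), applied to this function, give
$$\|x_{t+1}-x_t\|^2\le2D_t/\mu,\qquad\|\nabla_jF(x_{t+1})-\nabla_jF(x_t)\|^2\le2D_t\quad\text{for all }j.\tag7$$

Fix $k\in\{0,\dots,\lfloor\sqrt N\rfloor\}$ with $\mathbb ED_k\le\varepsilon/\sqrt N$. Split $\nabla F(x_k)=g'+g''$ into its visited and unvisited parts. An exact step gains at least as much as a gradient step, so $\mathbb E\|g''\|^2\le2\sqrt N\varepsilon$.

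The gradient in a visited block was zero just after its update. By (7), each such block has $\|g'_j\|^2\le2kD$, and so $\|g'\|^2\le2ND$. A given block has been visited with probability $k/N$. Cauchy–Schwarz in each block therefore gives
$$\|\mathbb Eg'\|^2\le\frac kN\,\mathbb E\|g'\|^2\le2\sqrt N\varepsilon.$$

The steps are orthogonal, so (7) also gives
$$\langle\nabla F(x_k),x_k-x\rangle=\langle g',x_k-x\rangle\le\sqrt{2ND}\sqrt{2D/\mu}\le2\sqrt ND/\mu.$$
Put $A=\sqrt N\varepsilon/\mu\ge\varepsilon$. Using $\|x-x^*\|^2\le2\Delta/\mu$, we obtain
$$\Delta-\varepsilon\le\mathbb E\langle\nabla F(x_k),x_k-x\rangle+\langle\mathbb E\nabla F(x_k),x-x^*\rangle\le2A+4\sqrt{A\Delta}.$$
Thus $\Delta\le(2+\sqrt7)^2A\le22A$, which is the claimed contraction. ∎

## 4. Proof of Theorem 2(b)

We prescribe the iterate, gradient and function value for every possible history, and then interpolate. For most of an epoch, the gradient is concentrated on blocks that were already visited. Long moves in almost flat directions record the history and make the data compatible with convexity. Condition (R) forbids exactly such moves.

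All $O(\cdot)$ constants below are absolute, and $N$ is sufficiently large.

### 4.1 Interpolation

Interpolation is a standard tool for worst-case constructions [10]. The next lemma adapts the convex-envelope formula of [11]. Write $\|v\|_H^2=\langle Hv,v\rangle$.

**Lemma 3.** Let $(x_a,p_a,f_a,H_a)_{a\in\mathcal A}$ be a finite family, with $H_a\succ0$ and $\|v\|_{H_a}^2\le L\|v\|^2$ for $v$ in any single block. Let $\mathcal T\subseteq\mathcal A$ be nonempty, and suppose that
$$f_a-f_h-\langle p_h,x_a-x_h\rangle\ge\tfrac12\|p_a-p_h\|^2_{H_a^{-1}}\qquad(a\in\mathcal A,\ h\in\mathcal T).$$
Then there is a differentiable convex function $f$, block smooth with constant $L$, such that $f(x_a)\le f_a$ for all $a\in\mathcal A$, and $f(x_h)=f_h$, $\nabla f(x_h)=p_h$ for all $h\in\mathcal T$.

*Proof.* Put $l_a(x)=f_a+\langle p_a,x-x_a\rangle$ and $q_a(x)=l_a(x)+\frac12\|x-x_a\|_{H_a}^2$. The hypothesis says that $q_a\ge l_h$ everywhere. Let $f$ be the convex envelope of $\min_aq_a$:
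$$f(x)=\inf\Big\{\sum_a t_aq_a(y_a):\ t_a\ge0,\ \sum_a t_a=1,\ \sum_a t_ay_a=x\Big\}.$$
Then $l_h\le f\le q_a$, which gives the stated values and gradients. Translating all the $y_a$ by $\pm v$ shows that
$$f(x+v)+f(x-v)-2f(x)\le\max_a\|v\|_{H_a}^2.$$
Hence the convex function $f$ is differentiable. For $v$ in one block, the function $s\mapsto\frac L2s^2\|v\|^2-f(x+sv)$ is continuous and midpoint convex, so it is convex. Its tangent inequality at $0$ is block smoothness. ∎

### 4.2 Histories and labels

A *word* is a nonempty sequence of letters from $\{1,\dots,N\}$ in which no two adjacent letters are equal. Write $i(h)$ for the last letter of $h$, and $h^-$ for $h$ with that letter deleted.

Start from the root word $o=(1,\dots,N)$. Append the blocks drawn by RP, skipping any draw equal to the current last letter. Let $\mathcal T$ be the finite set of words reachable within $T$ epochs, including $o$. In such a word, any $2N$ consecutive letters contain every letter.

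Give $E_j$ an orthonormal basis consisting of one *principal* vector $e_j$ and two *label* vectors $\xi_w,\xi'_w$ for each word $w$ that ends in $j$ and has length at most $N(T+1)+1$. Identify the span of the principal vectors with $\mathbb R^N$, and put $\mathbf 1=\sum_je_j$.

For $h\in\mathcal T$, define the following.

- $w_j(h)$ is the longest prefix of $h$ that ends in $j$. A word counts as its own prefix.
- $A(h)$ contains, for each $j$, the $2N$ longest prefixes of $h$ that end in $j$, or all of them if there are fewer.
- $C(h)$ is the set of words of the form $h^-j$ or $hj$ with $j\ne i(h)$.

Put
$$z_h=\sum_j\xi_{w_j(h)}+\sum_{w\in A(h)}\xi'_w,\qquad n_h=\xi_{h^-}-\sum_{w\in C(h)}\xi'_w.$$
Then $\|z_h\|\le2N$ and $\|n_h\|\le N$. The vector $n_h$ vanishes on block $i(h)$, and $z_h-z_{h^-}\in E_{i(h)}$ for $h\ne o$. Moreover,
$$\langle n_h,z_h-z_a\rangle\ge1\qquad\text{for }a\in\mathcal T\setminus\{h,h^-\}.\tag8$$

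To prove (8), first note that $\langle n_h,z_h\rangle=1$. If $\xi_{h^-}$ does not occur in $z_a$, then $\langle n_h,z_a\rangle\le0$. If it does occur, then $a$ extends $h^-$ by fewer than $2N$ letters. Since $a\notin\{h,h^-\}$, some word in $C(h)$ is among the $2N$ longest prefixes of $a$. That word lies in $A(a)$, so again $\langle n_h,z_a\rangle\le0$.

### 4.3 Gradient profiles

Let $\rho_h(j)$ be the number of distinct letters after the last occurrence of $j$ in $h$. These ranks form a permutation of $0,\dots,N-1$.

Define a counter $t_h\in\{1,\dots,N-1\}$ and the set $S_h=\{j:\rho_h(j)<t_h\}$ recursively, starting from $t_o=1$.

- Appending a letter of $S_h$ is a *repeat* step. It leaves the counter and the set unchanged.
- Appending any other letter is a *fresh* step. It increases the counter by one, so the letter joins the set. If the counter reaches $N$, it is reset to $1$, and the set becomes that single letter.

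Put
$$\omega_h(j)=\begin{cases}\rho_h(j),&j\in S_h,\\ \rho_h(j)/N,&j\notin S_h.\end{cases}$$
The sum of these weights depends only on $t=t_h$. It equals
$$Z_t=\frac{(N-1)(N+t(t-1))}{2N}\ge\frac{N+t^2}8.$$
Thus $\gamma_h=\omega_h/Z_{t_h}\in\mathbb R^N$ is a probability vector that vanishes at $i(h)$. Resetting the counter from $N$ to $1$ divides all weights by $N$, so it does not change $\gamma$.

For $a\in\mathcal T$ and $t=t_a$, define
$$b_a=\mathbf 1_{S_a}-\kappa_t\omega_a,\qquad\kappa_t=\frac{Z_{t+1}}{Z_t}-1=\frac{2t}{N+t(t-1)}.$$
Since $\kappa_t\le1$ and $(t-1)\kappa_t\le2$, all entries of $b_a$ lie in $[-1,1]$. Therefore the operator $H_a=\frac14(I+b_ab_a^\top)$ on $E$ satisfies
$$\|v\|_{H_a}^2\le\tfrac12\|v\|^2\quad(v\in E_i),\qquad H_a^{-1}\preceq4I,\qquad\|b_a\|_{H_a^{-1}}\le2.$$
For $h\neq o$, with $a=h^-$, define the cost of the step to $h$ by
$$c_h=\|\gamma_h-\gamma_a\|^2_{H_a^{-1}}+N^{-3}\le9.$$

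**Lemma 4.** The expected total cost of $T$ epochs is $O(TN^{-3/2})$.

*Proof.* The terms $N^{-3}$ contribute at most $TN^{-2}$. Consider a step from $a$ to $h=ai$, and put $t=t_a$ and $\rho=\rho_a(i)$. The rank of $i$ becomes $0$, and every smaller rank increases by one.

*Fresh steps.* Before any reset, the weights change by $\mathbf 1_{S_a}+\zeta$. Here $\zeta$ has one entry $-\rho/N$ and at most $\rho$ entries $1/N$, and is zero elsewhere. So $\|\zeta\|\le1$, and
$$\gamma_h-\gamma_a=\frac{b_a+\zeta}{Z_{t+1}},\qquad\|\gamma_h-\gamma_a\|^2_{H_a^{-1}}\le\frac{16}{Z_t^2}.$$
Fresh steps move the counter cyclically through $1,\dots,N-1$, so each value is used at most $2T$ times. Their total contribution is
$$O\Big(T\sum_{t\ge1}(N+t^2)^{-2}\Big)=O(TN^{-3/2}).$$

*Repeat steps.* Here $\rho<t$, so $\|\omega_h-\omega_a\|^2=\rho^2+\rho\le t^2$. Hence
$$\|\gamma_h-\gamma_a\|^2_{H_a^{-1}}\le\frac{256}{N+t^2}.$$

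Suppose that an epoch starts with the set $S$, of size $s\le N-1$. A reset occurs when the last letter outside $S$ is drawn, and all later steps of the epoch are fresh. Before the reset, only letters of $S$ can be repeats. A repeat at position $k$ of the epoch has $t\ge k$, because the $k$ letters drawn so far all belong to the current set. Each letter has a uniformly distributed position. The conditional expected contribution of the repeats is therefore at most
$$\frac sN\sum_{k\ge1}\frac{256}{N+k^2}=O(sN^{-3/2}).$$

Each letter of $S$ is drawn after the reset with probability $1/(N-s+1)\le1/2$. So the counter $s'$ at the end of the epoch satisfies $\mathbb E[s'\mid s]\le1+s/2$. Initially $s=1$, and hence $\mathbb Es\le2$ at the start of every epoch. ∎

### 4.4 The function

Put $\lambda=16N\mu\le16N^{-16}$. Define positive scales by
$$\sigma_w=1\ \text{ for prefixes }w\text{ of }o,\qquad\sigma_h^2=(1-2\lambda c_h)\,\sigma_{h^-}^2\ \text{ for }h\in\mathcal T\setminus\{o\}.$$
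For $h\in\mathcal T$, put $G_h=\gamma_h+N^{-3}n_h$ and prescribe
$$F_h=\tfrac12\lambda\sigma_h^2,\qquad g_h=\lambda\sigma_hG_h,\qquad(x_h)_j=\sigma_{w_j(h)}\,(\mathbf 1+\lambda N^5z_h)_j.$$
Note that $\langle G_h,\mathbf 1\rangle=1$ and $\|G_h\|\le2$. By construction,
$$(g_h)_{i(h)}=0,\qquad x_h-x_{h^-}\in E_{i(h)}\quad(\text{the latter for }h\ne o).\tag9$$

The prefix $w_j(h)$ is fewer than $2N$ letters shorter than $h$, so $\sigma_{w_j(h)}/\sigma_h=1+O(N\lambda)$. We can therefore write
$$x_h=\sigma_h(\mathbf 1+y_h),\qquad y_h=\lambda N^5z_h+r_h,\qquad\|r_h\|=O(N^{3/2}\lambda).$$
In particular, $\|y_h\|=O(N^6\lambda)$ and $\|y_h\|^2=O(N^{-4}\lambda)$.

Add one more index $\circ$, for which $\sigma,x,y,G,g,F$ are all zero and $H_\circ=I/4$. We will apply Lemma 3 with $\mathcal A=\mathcal T\cup\{\circ\}$, $L=1/2$, and
$$f_a=F_a-\tfrac\mu2\|x_a\|^2,\qquad p_a=g_a-\mu x_a=\lambda\sigma_aP_a,\qquad P_a=G_a-\frac{\mathbf 1+y_a}{16N}.$$
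Here $\|P_a\|=O(1)$. The hypothesis of the lemma is equivalent to $\mathcal D\ge\mathcal Q$, where
$$\mathcal D=\frac{F_a-F_h-\langle g_h,x_a-x_h\rangle}{\lambda\sigma_h^2},\qquad\mathcal Q=\frac{\mu\|x_a-x_h\|^2+\|p_a-p_h\|^2_{H_a^{-1}}}{2\lambda\sigma_h^2}.$$

Put $\tau=\sigma_a/\sigma_h-1$. Then $x_a-x_h=\sigma_h\big(\tau(\mathbf 1+y_a)+y_a-y_h\big)$. Expanding gives
$$\begin{aligned}\mathcal D&=\tfrac12\tau^2-\tau\langle G_h,y_a\rangle+\langle G_h,y_h-y_a\rangle\\&\ge\tfrac14\tau^2+\langle G_h,y_h-y_a\rangle-O(N^{-4}\lambda).\end{aligned}\tag{10}$$
Since $\|\mathbf 1+y_a\|^2\le2N$, we also have
$$\mathcal Q\le\tfrac18\tau^2+O(N^{-4}\lambda)+\tfrac\lambda2\|\tau P_a+P_a-P_h\|^2_{H_a^{-1}}.\tag{11}$$
In particular, $\mathcal Q\le\frac18\tau^2+O(\lambda)(1+\tau^2)$.

The case $a=h$ is trivial. Three cases remain.

**Case 1: $a\in\mathcal T\setminus\{h,h^-\}$.** By (8),
$$\langle G_h,y_h-y_a\rangle\ge\lambda N^2-O(N^{3/2}\lambda).$$
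Hence $\mathcal D\ge\frac14\tau^2+\frac12\lambda N^2\ge\mathcal Q$.

**Case 2: $a=\circ$.** Here $\tau=-1$. So $\mathcal D\ge\frac14-O(N^6\lambda)$, while $\mathcal Q\le\frac18+O(\lambda)$.

**Case 3: $a=h^-$.** By (9), the inner product in the definition of $\mathcal D$ vanishes. Thus $\mathcal D=\lambda c_h\sigma_a^2/\sigma_h^2\ge\lambda c_h$. Also $\tau=O(\lambda)$, so $\tau P_a+P_a-P_h$ differs from $\gamma_a-\gamma_h$ by $O(N^{-2})$ in norm. By (11),
$$\mathcal Q\le\lambda\big(\|\gamma_a-\gamma_h\|^2_{H_a^{-1}}+O(N^{-4})\big)\le\lambda c_h.$$

Lemma 3 now provides $f$. The function $F=f+\frac\mu2\|\cdot\|^2$ is $\mu$-strongly convex and satisfies (S), because $\frac12+\mu\le1$. It has value $F_h$ and gradient $g_h$ at $x_h$ for every $h\in\mathcal T$. Moreover, $F^*\le F(0)\le0$.

### 4.5 The trajectory

Start at $X_0=x_o$. Block minimizers are unique, by strong convexity. By (9), minimizing over block $i(h)$ takes $x_{h^-}$ to $x_h$ and leaves $x_h$ fixed. So the iterate is always $x_h$, where $h$ is the current word.

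Since $F^*\le0<F(X_T)\le F(X_0)$,
$$\frac{\Delta_T}{\Delta_0}\ge\frac{F(X_T)}{F(X_0)}=\prod(1-2\lambda c_h)\ge\exp\Big(-4\lambda\sum c_h\Big),$$
where the product and the sum run over the steps taken. Jensen's inequality, Lemma 4 and $\lambda=16N\mu$ give
$$\mathbb E\Delta_T\ge\exp(-C\mu T/\sqrt N)\,\Delta_0.\qquad∎$$

## 5. A consequence for the Gibbs sampler

Let $F$ be as in Theorem 2(a), and let $\pi_\beta\propto e^{-\beta F}$. Ascolani, Lavenant and Zanella [12] proved that each step of the random-scan block Gibbs sampler multiplies $\mathrm{KL}(\cdot\,\|\,\pi_\beta)$ by at most $1-\mu/N$. This gives a factor $e^{-\mu T}$ after $T$ epochs, for every $\beta>0$. No such dimension-free bound holds for the RP scan.

**Corollary 5.** Take $F$, $X_0$ and $T$ from Theorem 2(b). Let $\nu_0=\mathcal N(X_0,\beta^{-1}I)$, and let $\nu_T$ be the law after $T$ RP sweeps of the block Gibbs sampler for $\pi_\beta$. Then
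$$\liminf_{\beta\to\infty}\frac{\mathrm{KL}(\nu_T\|\pi_\beta)}{\mathrm{KL}(\nu_0\|\pi_\beta)}\ge e^{-C\mu T/\sqrt N}.$$

*Proof.* Shift $F$ so that $F^*=0$, and let $n=\dim E$. In this proof, constants may depend on everything except $\beta$.

Convexity and (S), applied to the points $x+Nv_i$, give
$$F(x+v)\le F(x)+\langle\nabla F(x),v\rangle+\tfrac N2\|v\|^2.$$
Together with strong convexity, this shows that $Z(\beta)=\int e^{-\beta F}=\Theta(\beta^{-n/2})$ and that $\mathrm{KL}(\nu_0\|\pi_\beta)=\beta\Delta_0+O(1)$.

A Gibbs update draws from a $\beta\mu$-strongly log-concave density whose mode is the exact block minimizer. By integration by parts, its mean squared distance from the mode is at most $n/(\beta\mu)$. The mode depends continuously on the other blocks. For each fixed sequence of blocks, the sampler therefore converges in probability to the exact-minimization iterate as $\beta\to\infty$. Fatou's lemma gives $\liminf\int F\,d\nu_T\ge\mathbb E\Delta_T$.

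For $0<s<1$, the variational inequality for relative entropy gives
$$\mathrm{KL}(\nu_T\|\pi_\beta)\ge s\beta\int F\,d\nu_T-\log\frac{Z((1-s)\beta)}{Z(\beta)}=s\beta\int F\,d\nu_T-O(1).$$
Let $\beta\to\infty$, then let $s\to1$, and apply Theorem 2(b). ∎

## 6. Scope

The constants in Theorem 1 are not sharp, so the exact-rate conjecture of [8] is not settled here. The lower bound uses high-dimensional blocks, and the instance depends on $T$. I do not determine whether exact minimization has the same gap for scalar blocks. Constraints and nonsmooth terms are not treated.

The hard instance cannot be quadratic. For a positive definite quadratic, use the diagonal Hessian blocks as block norms. Exact minimization is then a gradient step, and Theorem 1 applies.
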